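\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{\textbf{Moduli and rings of definition of\\ smooth and proper dg-algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the derived stack of smooth and proper dg-algebras is a filtered colimit of Artin stacks of finite presentation over $\ZZ$. Its connective part is algebraic. The whole stack is neither algebraic nor a filtered union of algebraic substacks, and bounding the type and the cohomological dimension does not make it algebraic. This answers two questions of To\"en in the negative. We also construct smooth and proper dg-algebras over $\mathbb{C}$, all with the same Betti numbers, whose fields of definition have unbounded transcendence degree.
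\end{abstract}

\medskip

\def\abstractname{R\'esum\'e}

\begin{abstract}
Le champ d\'eriv\'e des dg-alg\`ebres propres et lisses est une colimite filtrante de champs d'Artin de pr\'esentation finie sur $\ZZ$. Sa partie connective est alg\'ebrique, mais lui-m\^eme ne l'est pas, m\^eme \`a type et dimension cohomologique born\'es. Les nombres de Betti ne bornent pas le degr\'e de transcendance d'un corps de d\'efinition.
\end{abstract}

\bigskip

\textbf{MSC classification:} 16E45, 14A22, 14D23

\bigskip

This note determines how far the stack $\cS$ of smooth and proper dg-algebras is from being algebraic. To\"en proved in \cite{to2} that such a dg-algebra over a filtered colimit of commutative rings comes from a finite stage, and more precisely that $\cS$ is locally of finite presentation. Versions over ring spectra are now available (see \cite{ma}). He presented this as a step towards proving that $\cS$ is locally geometric. In \cite{to1} he showed that the dg-algebras of bounded type and bounded cohomological dimension form a quasi-compact family. He suggested that they form an Artin stack of finite type, and noted that the algebraization of formal deformations remained to be checked. We know of no later work that settles either question.

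Both questions have a negative answer, because a formal family of smooth and proper dg-algebras can converge to a dg-algebra which is not smooth (Theorem \ref{t2}). The defect disappears if one records a proof of smoothness of bounded length as part of the data. The resulting stacks are Artin stacks of finite presentation, and $\cS$ is their filtered colimit (Theorem \ref{t1}). Finally, the size of the cohomology alone does not bound the size of a ring of definition (Theorem \ref{t3}). In particular Schofield's bound on a finite global dimension in terms of the dimension \cite{sc} has no analogue for general dg-algebras.

Some ingredients come from earlier work. The cohomological dimension is that of \cite{to1}, and the quasi-compactness in Theorem \ref{t1} is essentially proved there. The theorem of \cite{to2} supplies one of the hypotheses of the representability criterion that we apply. The case of algebras concentrated in degree $0$ is treated in \cite{hag}. The stack of dg-categories up to Morita equivalence, studied in \cite{at}, is a different object. For Theorem \ref{t3} we write a finitely presented algebra as a localization of a triangular algebra, following \cite{nrs} and \cite[Thm. 6.2]{ef}. The kernel of such a localization was used in \cite{ls} as a source of proper dg-algebras which are not smooth.

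\bigskip

Rings are commutative, and a \emph{derived ring} is a simplicial commutative ring. Gradings are cohomological. Tensor products, limits and colimits are derived. A dg-algebra $A$ over a derived ring $k$ is \emph{proper} if it is perfect over $k$, and \emph{smooth} if it is perfect over $A^{e}=A\otimes_{k}A^{op}$. We write $\cP(k)$ for the classifying space of proper $k$-dg-algebras up to quasi-isomorphism, and $\cS(k)\subset\cP(k)$ for the components of those which are smooth.

A \emph{type} is a function $\nu:\ZZ\to\mathbb{N}$ with finite support. A perfect complex, or a proper dg-algebra, $A$ is \emph{of type $\nu$} if $\dim H^{i}(A\otimes_{k}K)\leq\nu(i)$ for all $i$ and all maps from $k$ to a field $K$. This is an open condition, which we indicate by a superscript $\nu$. We call $\nu$, and the objects of type $\nu$, \emph{connective} if $\nu(i)=0$ for $i>0$.

A stack is \emph{geometric} if it is $n$-geometric for some $n$ in the sense of \cite{hag}. We call it \emph{algebraic} if it is locally geometric and locally of finite presentation in the sense of \cite{tv}. A geometric stack is \emph{strongly of finite presentation} if it is locally of finite presentation and strongly quasi-compact, that is, quasi-compact together with its iterated diagonals. A \emph{substack} is given by any monomorphism of stacks.

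For a proper dg-algebra $A$, define $A^{e}$-modules
$$Q_{-1}=A,\qquad Q_{d}=\Cone\,(A^{e}\otimes_{k}Q_{d-1}\longrightarrow Q_{d-1}),$$
using the action maps. Let $\varphi_{d}:A\to Q_{d}$ be the natural map and $P_{d}$ its fibre. This is the Adams tower of $A$, and $P_{d}$ is the realization of the $d$-skeleton of the standard simplicial resolution of the $A^{e}$-module $A$ (compare \cite[\S 2]{mnn}). Thus $A$ has \emph{cohomological dimension at most $d$} in the sense of \cite[Def. 2.6]{to1} exactly when $\varphi_{d}$ is null. In that case $A$ is smooth (Lemma \ref{ltower}).

Let $\cS_{d}(k)$ be the space of pairs consisting of a proper $k$-dg-algebra and a null-homotopy of $\varphi_{d}$. Composition with $Q_{d}\to Q_{d+1}$ gives maps $\cS_{d}\to\cS_{d+1}$ over $\cS$. Let $\cS_{\leq d}\subset\cS$ be the image of $\cS_{d}$, that is, the substack of dg-algebras which are \'etale locally of cohomological dimension at most $d$. Our main theorem is the following.

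\begin{thm}\label{t1}
For every type $\nu$ and every $d\geq 0$, the functor $\cS_{d}^{\nu}$ is a geometric derived stack, strongly of finite presentation over $\ZZ$. For every derived ring $k$, the natural map
$$\colim_{\nu,d}\,\cS_{d}^{\nu}(k)\longrightarrow\cS(k)$$
is an equivalence.
\end{thm}

Since each $\cS_{d}^{\nu}$ commutes with filtered colimits, this refines the local finite presentation of $\cS$. The second theorem shows that the null-homotopy cannot be omitted, except in the connective case.

\begin{thm}\label{t2}
\begin{enumerate}
\item If $\nu$ is connective, then $\cS^{\nu}$ is geometric, quasi-compact and locally of finite presentation over $\ZZ$.
\item Let $\nu(0)\geq 3$, $\nu(1)\geq 1$ and $d\geq 1$. For every field $K$ there is a point of $\cS^{\nu}_{\leq d}(K[x])$ which lies in no algebraic substack of the restriction of $\cS$ to ordinary $K$-algebras. In particular none of $\cS$, $\cS^{\nu}$ and $\cS^{\nu}_{\leq d}$ is algebraic, and $\cS$ is not a filtered union of algebraic substacks.
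\end{enumerate}
\end{thm}

So, for $a\leq 0\leq b$, the stack of smooth and proper dg-algebras of Tor-amplitude in $[a,b]$ is algebraic if and only if $b=0$. The third theorem shows that a bound on $d$ is also needed for boundedness, even when the Betti numbers are fixed.

\begin{thm}\label{t3}
\begin{enumerate}
\item There is a dg-algebra $A$ over $\ZZ[q]$, with underlying complex quasi-isomorphic to $\ZZ[q]^{13}\oplus\ZZ[q]^{136}[-1]$, with the following property. For a map $\ZZ[q]\to K$ to a field, $A\otimes_{\ZZ[q]}K$ is smooth if and only if $q$ is a root of unity in $K$.
\item Let $K$ be an algebraically closed field of infinite transcendence degree over its prime field, and let $N$ be an integer. There is a smooth and proper $K$-dg-algebra $A'$ with
$$\dim H^{0}(A')=15,\qquad \dim H^{1}(A')=136,\qquad H^{i}(A')=0\ \text{ for } i\neq 0,1,$$
which is not Morita equivalent to any dg-algebra defined over a subfield of transcendence degree less than $N$.
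\end{enumerate}
\end{thm}

For instance, setting $q=2$ in (1) gives a proper dg-algebra over $\ZZ[1/2]$ which is smooth modulo every odd prime but not over $\mathbb{Q}$.

The proofs use the following known facts.

\begin{enumerate}
\item[F1] A smooth and proper dg-algebra over a ring is homotopically of finite presentation \cite[Cor. 2.13]{tv}. The homotopy category of such dg-algebras commutes with filtered colimits of rings \cite[Th\'eor\`eme 1]{to2}. Together these say that the space $\cS(k)$ commutes with filtered colimits of rings.

\item[F2] For a dg-algebra $A$ over a ring $k$, the category of perfect $A\otimes_{k}k'$-modules commutes with filtered colimits in the $k$-algebra $k'$ \cite[Lem. 2.10]{tv}.

\item[F3] Smoothness and properness are Morita invariant. A module over a smooth $k$-dg-algebra is perfect as soon as it is perfect over $k$ \cite[\S 2]{tv}.

\item[F4] The derived stack of perfect complexes is algebraic. For a perfect complex $H$ over $k$, the functor $\mathbb{V}(H):k'\mapsto\Map_{k}(k,H\otimes_{k}k')$ is geometric and strongly of finite presentation over $k$ \cite[\S 3.1]{tv}.

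\item[F5] Let $\Omega_{A}$ be the fibre of the multiplication $A\otimes_{k}A\to A$. For an $A^{e}$-module $M$, the space of algebra sections of the trivial square-zero extension $A\oplus M\to A$ is $\Map_{A^{e}}(\Omega_{A},M)$ \cite[\S 7.3.5]{ha}.

\item[F6] Let $F$ be a functor from derived rings to spaces, satisfying the following conditions.
\begin{enumerate}
\item $F(k)\simeq\lim_{n}F(\tau_{\leq n}k)$, the limit being over the Postnikov tower.
\item $F(k_{1}\times_{k_{0}}k_{2})\simeq F(k_{1})\times_{F(k_{0})}F(k_{2})$ whenever $k_{1}\to k_{0}$ is a square-zero extension.
\item On ordinary rings, $F$ satisfies \'etale hyperdescent.
\item $F(k)\simeq\lim_{r}F(k/\fm^{r})$ for every complete noetherian local ring $(k,\fm)$.
\item On ordinary rings, $F$ commutes with filtered colimits and is $n$-truncated for some fixed $n$.
\item For $x\in F(k)$ and a connective $k$-module $M$, the fibre of $F(k\oplus M)\to F(k)$ at $x$ is naturally $\Map_{k}(k,T_{x}\otimes_{k}M)$, where $T_{x}$ is a perfect complex compatible with base change.
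\end{enumerate}
Then $F$ is geometric and locally of finite presentation over $\ZZ$. Conversely an algebraic stack satisfies (a)--(d), and an underived algebraic stack over a field $K$ satisfies (b) and (d) on ordinary $K$-algebras. This is Lurie's representability theorem \cite[Thm. 7.1.6]{lu} in Pridham's form \cite[\S 2.1]{pr}. That form gives a stack almost of finite presentation, and it is locally of finite presentation here because its cotangent complex is perfect.
\end{enumerate}

We begin the proof of Theorem \ref{t1} with the properties of the tower $(Q_{d})$. Call a dg-algebra \emph{triangular with $r$ vertices} if it has closed orthogonal idempotents $\ep_{1},\dots,\ep_{r}$ with sum $1$ such that $\ep_{i}A\ep_{i}=k$ and $\ep_{i}A\ep_{j}=0$ for $i<j$.

\begin{lem}\label{ltower}
Let $A$ be a proper dg-algebra of type $\nu$ over a derived ring $k$.
\begin{enumerate}
\item The module $Q_{d}$ commutes with base change. It is perfect over $k$, with Tor-amplitude bounded in terms of $\nu$ and $d$. If $A$ is connective, $Q_{d}$ lies in degrees $\leq -d-1$.
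\item We have $\colim_{d}Q_{d}=0$, and $P_{d}$ is an iterated extension of the modules $A^{e}\otimes_{k}Q_{j}$ for $-1\leq j<d$.
\item $A$ is smooth if and only if $\varphi_{d}$ is null for some $d$.
\item If $A$ is triangular with $r$ vertices, then $\varphi_{r-1}$ is null.
\end{enumerate}
\end{lem}

\textit{Proof:} As a map of $k$-modules, the action $A^{e}\otimes_{k}Q_{d-1}\to Q_{d-1}$ is split by the unit. So $Q_{d-1}\to Q_{d}$ is null as a map of $k$-modules, and
$$Q_{d}\simeq\Cone(k\to A^{e})[1]\otimes_{k}Q_{d-1}$$
over $k$. This gives (1) and the first assertion of (2). The second follows from the triangles $P_{d-1}\to P_{d}\to A^{e}\otimes_{k}Q_{d-1}$, where $P_{-1}=0$.

In particular $P_{d}$ is perfect over $A^{e}$. If $\varphi_{d}$ is null, then $A$ is a retract of $P_{d}$ and is smooth. If $A$ is smooth, it is a compact $A^{e}$-module, so some $\varphi_{d}$ is null by (2).

For (4), put $S=\bigoplus k\ep_{i}$ and $J=\bigoplus_{i>j}\ep_{i}A\ep_{j}$. The bar resolution relative to $S$ writes $A$ as an iterated extension of the $r$ bimodules $A\otimes_{S}J^{\otimes_{S}l}\otimes_{S}A[l]$, for $0\leq l<r$. Each is a direct summand of a bimodule of the form $A^{e}\otimes_{k}V$. A map from such a bimodule to $Q_{j-1}$ becomes null in $Q_{j}$. Hence the composite $\varphi_{r-1}$ of $r$ successive maps of the tower is null. \hfill $\Box$ \\

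The next lemma is the reason for introducing $\cS_{d}$. Its analogue for $\cS$ is false.

\begin{lem}\label{llim}
The functors $\cP$, $\cP^{\nu}$, $\cS_{d}$ and $\cS_{d}^{\nu}$ satisfy conditions (a)--(d) of F6.
\end{lem}

\textit{Proof:} Each condition concerns a presentation $k\simeq\lim_{\alpha}k_{\alpha}$. In each case the exact symmetric monoidal functor of $\infty$-categories
$$\Perf(k)\longrightarrow\lim\nolimits_{\alpha}\Perf(k_{\alpha})$$
is an equivalence. Indeed it is essentially surjective by F4 and F6. It is fully faithful because $H\simeq\lim_{\alpha}H\otimes_{k}k_{\alpha}$ for every perfect complex $H$.

Algebra objects, bimodules over them and mapping spaces of bimodules commute with limits of symmetric monoidal $\infty$-categories. This proves the assertion for $\cP$. The bimodules $Q_{-1},\dots,Q_{d}$ and the map $\varphi_{d}$ are built inside $\Perf(k)$ from tensor products and cones. So the space of null-homotopies of $\varphi_{d}$ is the limit of the corresponding spaces over the $k_{\alpha}$, which proves the assertion for $\cS_{d}$.

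Finally, the locus where the type is not $\nu$ is closed, and every closed point of $\Spec k$ lies in the image of some $\Spec k_{\alpha}$. So the type can be tested over the $k_{\alpha}$. \hfill $\Box$

\begin{lem}\label{lfib}
The morphism $\cS_{d}\to\cS$ is representable by geometric stacks strongly of finite presentation, and $\colim_{d}\cS_{d}(k)\simeq\cS(k)$ for every $k$. In particular $\cS$ and $\cS^{\nu}$ satisfy condition (b).
\end{lem}

\textit{Proof:} Let $A\in\cS(k)$. The complex $H_{A}=\RHom_{A^{e}}(A,Q_{d})$ is perfect over $k$ and commutes with base change, because $A$ is perfect over $A^{e}$ and $Q_{d}$ is perfect over $k$. The fibre of $\cS_{d}$ over $A$ is the fibre product of the two sections $\varphi_{d}$ and $0$ of $\mathbb{V}(H_{A})\to\Spec k$. So F4 gives the first assertion.

The fibre of $\colim_{d}\cS_{d}(k)\to\cS(k)$ over $A$ is a space of paths in
$$\colim_{d}\Map_{A^{e}}(A,Q_{d})\simeq\Map_{A^{e}}(A,0),$$
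so it is contractible. The last assertion follows from Lemma \ref{llim}, since filtered colimits commute with fibre products. \hfill $\Box$

\begin{lem}\label{ltan}
The functor $\cS$ satisfies condition (f), with $T_{A}=\RHom_{A^{e}}(\Omega_{A},A)[1]$. Moreover $\pi_{i}(\cS(k),A)\simeq H^{-i}(T_{A})$ for $i\geq 2$.
\end{lem}

\textit{Proof:} As $\Omega_{A}$ is perfect over $A^{e}$, the complex $T_{A}$ is perfect and commutes with base change. Apply (b) to $k\oplus M\simeq k\times_{k\oplus M[1]}k$. It identifies the fibre of $\cS(k\oplus M)\to\cS(k)$ at $A$ with the space of automorphisms of $A\otimes_{k}(k\oplus M[1])$ which lift the identity of $A$. Every endomorphism lifting the identity is invertible. By F5 this space is therefore
$$\Map_{A^{e}}(\Omega_{A},A\otimes_{k}M[1])\simeq\Map_{k}(k,T_{A}\otimes_{k}M).$$
Similarly, the double loop space of $\cS(k)$ at $A$ is the space of algebra sections of $A^{S^{1}}\to A$. Now $A^{S^{1}}\simeq A\otimes_{\ZZ}C^{*}(S^{1},\ZZ)$ is the trivial square-zero extension $A\oplus A[-1]$, so F5 applies again. \hfill $\Box$ \\

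\textit{Proof of Theorem \ref{t1}:} Every proper dg-algebra has some type, so the assertion about the colimit follows from Lemma \ref{lfib}. We apply F6 to $F=\cS_{d}^{\nu}$. Conditions (a)--(d) are Lemma \ref{llim}.

Condition (f) follows from Lemmas \ref{lfib} and \ref{ltan} by transitivity of cotangent complexes. The tangent complex of $F$ is an extension of $T_{A}$ by $H_{A}[-1]$.

On ordinary rings, $\cS$ commutes with filtered colimits by F1, and so do the fibres of $\cS_{d}\to\cS$. The type condition descends to a finite stage, since it fails on a closed subset defined by finitely many equations. So $F$ commutes with filtered colimits.

It remains to bound the homotopy groups. At a point of $F(k)$, the bimodule $A$ is a retract of $P_{d}$. By Lemma \ref{ltower}, for any bimodule $M$ the complex $\RHom_{A^{e}}(A,M)$ is a retract of an iterated extension of the complexes $\RHom_{k}(Q_{j},M)$, for $-1\leq j<d$. Take $M=A$ and $M=Q_{d}$, and use the triangle $\Omega_{A}\to A^{e}\to A$. We find that the amplitudes of $T_{A}$ and $H_{A}$ are bounded in terms of $\nu$ and $d$. By Lemmas \ref{lfib} and \ref{ltan}, for ordinary $k$ the space $F(k)$ is $n$-truncated with $n$ depending only on $\nu$ and $d$. Thus $F$ is geometric and locally of finite presentation.

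For quasi-compactness, let $k=\prod_{i}K_{i}$ be a product of fields. The functor $\Perf(k)\to\prod_{i}\Perf(K_{i})$ is fully faithful. It identifies complexes of type $\nu$ with families of complexes of type $\nu$, because a product of $K_{i}$-vector spaces of dimension at most $r$ is a direct summand of $k^{r}$. The argument of Lemma \ref{llim} then gives
$$F\Big(\prod\nolimits_{i}K_{i}\Big)\simeq\prod\nolimits_{i}F(K_{i}).$$
A geometric stack with this property is quasi-compact: choosing a field-valued representative of each of its points gives a surjection from an affine scheme. The property holds for affine schemes and is stable under fibre products. Hence $F$ is strongly quasi-compact. \hfill $\Box$ \\

We turn to Theorem \ref{t2}. For connective dg-algebras, smoothness satisfies a form of Nakayama's lemma.

\begin{lem}\label{lconn}
Let $A$ be a connective proper dg-algebra over $k$, and suppose that $A\otimes_{k}k'$ is smooth. Then $A$ is smooth in each of the following cases.
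\begin{enumerate}
\item $k$ is a derived ring and $k'=\pi_{0}(k)$.
\item $k\to k'$ is a faithfully flat map of rings.
\item $(k,\fm)$ is a noetherian local ring and $k'=k/\fm$.
\end{enumerate}
\end{lem}

\textit{Proof:} Let $M$ be an $H^{0}(A^{e})$-module. By Lemma \ref{ltower}(1) we have $\Ext^{i}_{A^{e}}(A,M)\simeq\Ext^{i}_{A^{e}}(P_{d},M)$ for $d>i$. So these groups commute with filtered colimits in $M$ and with flat base change. They are finitely generated over $k$ if $k$ is a noetherian ring and $M$ is finitely generated.

It suffices to find $c$ such that they vanish for all $i>c$ and all $M$. Indeed the Postnikov tower of $Q_{d}$ then shows that $\Ext^{0}_{A^{e}}(A,Q_{d})=0$ for $d>c$, so $\varphi_{d}$ is null.

Since $A\otimes_{k}k'$ is smooth, there is a $c$ which works for all $H^{0}(A^{e}\otimes_{k}k')$-modules. This settles case (1), and case (2) follows by flat base change.

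In case (3) we may assume $M$ finitely generated. Let $C$ be the Koszul complex on a system of generators of $\fm$. The cohomology of $M\otimes_{k}C$ lies in degrees $\leq 0$ and is killed by $\fm$. So $\RHom_{A^{e}}(A,M)\otimes_{k}C$ has no cohomology in degrees $>c$. For any complex $X$ and any $x\in\fm$, the module $H^{i}(X)/xH^{i}(X)$ embeds in $H^{i}$ of the cone of $x:X\to X$. By Nakayama's lemma and induction on the number of generators, $\RHom_{A^{e}}(A,M)$ has no cohomology in degrees $>c$ either. \hfill $\Box$ \\

\textit{Proof of Theorem \ref{t2}(1):} The functor $\cS^{\nu}$ satisfies (a), (c) and (d) by Lemma \ref{llim} for $\cP^{\nu}$ and Lemma \ref{lconn}. It satisfies (b) and (f) by Lemmas \ref{lfib} and \ref{ltan}. Over an ordinary ring, $\Omega_{A}$ lies in degrees $\leq 0$ and $A$ is bounded below in terms of $\nu$, so $T_{A}$ is bounded below in terms of $\nu$. With F1 and Lemma \ref{ltan} this gives (e). Hence F6 applies.

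Over a field, a nonzero dg-algebra has a strictly unital minimal $A_{\infty}$-model on its cohomology \cite{lef}. Its operation $\mu_{j}$ has degree $2-j$, so in the connective case it vanishes for $j$ larger than a bound depending on $\nu$. The structures of this kind, of type $\nu$, are therefore parametrized by an affine scheme $X$ of finite type over $\ZZ$, which carries a connective proper dg-algebra.

Suppose that its fibre at $x\in X$ is smooth. By Lemma \ref{lconn}(3), some $\varphi_{d}$ is null over the local ring of $x$. Then $\varphi_{d}$ is null near $x$, because $Q_{d}$ is bounded and so $\Ext^{0}_{A^{e}}(A,Q_{d})$ commutes with localization. Thus the smooth fibres form an open subscheme of $X$ over which the family is smooth. This subscheme is quasi-compact, and its image contains every point of $\cS^{\nu}$ except the zero algebra. \hfill $\Box$ \\

\textit{Proof of Theorem \ref{t2}(2):} Consider the path algebra of the quiver with two vertices $\ep_{0},\ep_{1}$ and two arrows $\alpha=\ep_{1}\alpha\ep_{0}$ and $\beta=\ep_{1}\beta\ep_{0}$, of degrees $0$ and $1$. For elements $x,y$ of a ring, the formulas
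$$d\alpha=x\beta,\qquad d\ep_{0}=y\beta,\qquad d\ep_{1}=-y\beta,\qquad d\beta=0$$
make it a proper dg-algebra $D(x,y)$ of type $\nu$. It has three properties.
\begin{itemize}
\item $D(x,0)$ is triangular with two vertices. So it is smooth, of cohomological dimension at most $1$.
\item For any $\lambda$, there is an isomorphism $D(x,0)\to D(x,\lambda x)$ which fixes $\alpha$ and $\beta$ and sends $\ep_{0},\ep_{1}$ to $\ep_{0}-\lambda\alpha,\ \ep_{1}+\lambda\alpha$.
\item Over a field in which $y\neq 0$, the subalgebra spanned by $1$ and $\alpha$ is quasi-isomorphic to $D(0,y)$. It is the algebra of dual numbers, so $D(0,y)$ is not smooth.
\end{itemize}

Suppose that an algebraic substack $X$ of the restriction of $\cS$ to $K$-algebras contains the point $D(x,0)\in\cS(K[x])$. After extending scalars we may assume that $K$ is infinite. Put $R=K[[x,y]]$ and $\fm=(x,y)$. Call an $\fm$-primary ideal $I$ \emph{good} if the dg-algebra $D(x,y)$ over $R/I$ belongs to $X(R/I)$.

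An $\fm$-primary ideal containing a good ideal is good. If $I$ and $J$ are good, so is $I\cap J$. Indeed
$$R/(I\cap J)=R/I\times_{R/(I+J)}R/J,$$
the map $R/I\to R/(I+J)$ is a composite of square-zero extensions, and both $X$ and $\cP$ satisfy (b).

By the second property above, the ideal $I_{\lambda}=(y-\lambda x,x^{n})$ is good for all $\lambda\in K$ and $n\geq 1$. If $f\in I_{\lambda}$ has order $j<n$, its leading form vanishes at $(1,\lambda)$, and this can happen for at most $j$ values of $\lambda$. So the intersection of $n$ distinct ideals $I_{\lambda}$ is contained in $\fm^{n}$, and $\fm^{n}$ is good.

Both $X$ and $\cP$ satisfy (d), so $D(x,y)$ belongs to $X(R)$ and is smooth over $R$. Its base change along $R\to K((y))$, $x\mapsto 0$, contradicts the third property.

The remaining assertions follow by restriction to ordinary $K$-algebras. For the last one, note that a point of a filtered union of substacks over the quasi-compact scheme $\Spec K[x]$ lies in one of the substacks. \hfill $\Box$ \\

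We now prepare the proof of Theorem \ref{t3}. Let $k$ be a ring, and let
$$B=k\langle x_{1},\dots,x_{n}\rangle/(r_{1},\dots,r_{m})$$
be an associative algebra whose relations have degree at most $2$. Assume that the quadratic parts of the $r_{j}$ form part of a basis of the module of homogeneous quadratic polynomials. Let $V$ be the free module on $x_{0},\dots,x_{n}$. Homogenize each $r_{j}$ to an element of $V\otimes V$, replacing $x_{i}x_{l}$, $x_{i}$ and $1$ by $x_{i}\otimes x_{l}$, $x_{0}\otimes x_{i}$ and $x_{0}\otimes x_{0}$. Let $W$ be the quotient of $V\otimes V$ by these elements and by the elements $x_{0}\otimes x_{i}-x_{i}\otimes x_{0}$.

Let $\Lambda$ be the triangular algebra with vertices $\ep_{0},\ep_{1},\ep_{2}$ and
$$\ep_{1}\Lambda\ep_{0}=V,\qquad\ep_{2}\Lambda\ep_{1}=V,\qquad\ep_{2}\Lambda\ep_{0}=W,$$
the product being the projection $V\otimes V\to W$. A left $\Lambda$-module $M$ is a triple $(M_{0},M_{1},M_{2})$ with maps $x_{i}:M_{0}\to M_{1}$ and $x_{i}:M_{1}\to M_{2}$ satisfying the relations defining $W$. The modules in which both maps $x_{0}$ are bijective form a category equivalent to that of $B$-modules.

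For $i=1,2$, let $G_{i}$ be the cone of the map $\Lambda\ep_{i}\to\Lambda\ep_{i-1}$ given by right multiplication by $x_{0}$. Then $\RHom_{\Lambda}(G_{i},M)$ is the fibre of $x_{0}:M_{i-1}\to M_{i}$. Put
$$G=G_{1}\oplus G_{2},\qquad A_{B}=\REnd_{\Lambda}(G).$$

\begin{lem}\label{lcons}
The algebra $\Lambda$ is smooth and proper. The dg-algebra $A_{B}$ commutes with base change, and as a complex $A_{B}\simeq k^{n+2}\oplus k^{(n+1)^{2}-m}[-1]$. Moreover:
\begin{enumerate}
\item if $B=0$, then $G$ generates $\Perf(\Lambda)$ and $A_{B}$ is smooth;
\item if $k$ is a field and $A_{B}$ is smooth, then $B$ is finite-dimensional.
\end{enumerate}
\end{lem}

\textit{Proof:} By the assumption on the quadratic parts, the map $V\to W$, $v\mapsto v\otimes x_{0}$, is injective and its cokernel is free of rank $n^{2}-m$. So $\Lambda$ is free of finite rank, the construction commutes with base change, and $\Lambda$ is smooth by Lemma \ref{ltower}. The objects $G_{1}$ and $G_{2}$ are modules whose components are free of ranks $(1,n,n^{2}-m)$ and $(0,1,n)$, and $x_{0}$ acts on them by zero. The description of $\RHom_{\Lambda}(G_{i},-)$ now gives the complex $A_{B}$.

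If $M$ is a complex of $\Lambda$-modules with $\RHom_{\Lambda}(G,M)=0$, then each $H^{i}(M)$ is a $B$-module. When $B=0$ this forces $M=0$. So $G$ is a compact generator, and (1) follows from F3.

In case (2), the $A_{B}$-module $\RHom_{\Lambda}(G,\Lambda\ep_{0})$ is perfect by F3. Hence
$$L=\Cone\big(\RHom_{\Lambda}(G,\Lambda\ep_{0})\otimes_{A_{B}}G\longrightarrow\Lambda\ep_{0}\big)$$
is a perfect $\Lambda$-module, and $\RHom_{\Lambda}(G,L)=0$. So $H^{0}(L)$ is a finite-dimensional $B$-module. Regard $B$ as the $\Lambda$-module $(B,B,B)$. Since $\RHom_{\Lambda}(G,B)=0$, the map $\Lambda\ep_{0}\to B$ given by $1$ factors through $L$. We obtain a map of $B$-modules $H^{0}(L)\to B$ whose image contains $1$, and which is therefore onto. \hfill $\Box$ \\

From now on $B$ is the $\ZZ[q]$-algebra with the eleven generators $a$, $b$, $e$, $s$, $t$, $u$, $h$, $w$, $z_{1}$, $z_{2}$, $z_{3}$ and the eight relations
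$$\begin{array}{llll}
ba=1, & ea+ae=a, & as=u, & sa=au,\\[2pt]
st=e, & hs=qsh, & h(1-e)=q(1-e),\quad & w(1-h)=1.
\end{array}$$
Each of the monomials $ba$, $ea$, $as$, $sa$, $st$, $hs$, $he$, $wh$ occurs in exactly one relation, with coefficient $\pm1$. So Lemma \ref{lcons} applies, with $n=11$ and $m=8$. The first relations are modelled on the $2$-adic ring $C^{*}$-algebra \cite{ll}.

\begin{lem}\label{lq}
Let $\ZZ[q]\to K$ be a map to a field.
\begin{enumerate}
\item If $q$ is a root of unity, then $B\otimes K=0$.
\item If $q$ is not a root of unity, then $B\otimes K$ is infinite-dimensional.
\item Let $p\geq 1$, and suppose that $q^{j}\neq 1$ for $1\leq j\leq p$. There are operators on $K^{p}$, with $z_{1},z_{2},z_{3}$ arbitrary, which satisfy all the relations except the first, and for which $ba-1$ has rank one.
\end{enumerate}
\end{lem}

\textit{Proof:} Put $c=1-e$. The relations give $ea=ac$, $ca=ae$ and $sa=a^{2}s$. Hence, for $j\geq 0$,
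$$s^{j}ca=a^{2^{j}}s^{j}e,\qquad s^{j}ea=a^{2^{j}}s^{j}c.$$
As $a$ is left invertible, $s^{j}c=0$ if and only if $s^{j}e=0$, and in that case $s^{j}=0$. If $j\geq 1$, it follows that $s^{j-1}e=s^{j}t=0$. By descending induction, the vanishing of any one $s^{j}c$ implies $1=0$. On the other hand $hs^{j}c=q^{j+1}s^{j}c$, so
$$s^{j}c=w(1-h)s^{j}c=(1-q^{j+1})\,ws^{j}c.$$
This proves (1).

For (2), take a vector space with basis $(\delta_{i})_{i\geq 1}$, and put $\delta_{i}=0$ when $i$ is not a positive integer. Let $v(i)$ be the $2$-adic valuation of $i$. Define
$$a\delta_{i}=\delta_{i+1},\quad b\delta_{i}=\delta_{i-1},\quad s\delta_{i}=\delta_{2i},\quad t\delta_{i}=\delta_{i/2},\quad h\delta_{i}=q^{v(i)+1}\delta_{i}.$$
Let $e$ be the projection onto the span of the $\delta_{i}$ with $i$ even, let $u=as$ and $w=(1-h)^{-1}$, and choose the $z_{l}$ arbitrarily. All eight relations hold. The module is infinite-dimensional and is generated by $\delta_{1}$, which proves (2).

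For (3), use the same formulas on the basis $\delta_{1},\dots,\delta_{p}$, now with $\delta_{i}=0$ also for $i>p$. The operator $1-h$ is invertible because $v(i)+1\leq i\leq p$. The last seven relations still hold, and $1-ba$ is the projection onto $K\delta_{p}$. \hfill $\Box$ \\

\textit{Proof of Theorem \ref{t3}(1):} Take $A=A_{B}$ and combine Lemmas \ref{lcons} and \ref{lq}. \hfill $\Box$ \\

This example also shows that fixing the cohomology does not restore algebraicity. Over $K[[q-1]]$, the algebra $B$ vanishes modulo $q-1$, hence modulo every power of $q-1$. So $A_{B}$ is smooth modulo every such power, while its generic fibre is not smooth. Condition (d) therefore fails, on ordinary rings, for the substack of $\cS$ where the cohomology is locally free of ranks $13$ and $136$ in degrees $0$ and $1$. \\

\textit{Proof of Theorem \ref{t3}(2):} Choose $p\geq 1$ with $p^{2}-144\geq N$, and a root of unity $q\in K$ of order greater than $p$. We specialize $B$, $\Lambda$ and $G$ at this value of $q$. Then $B=0$, so $G$ generates $\Perf(\Lambda)$.

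Take the operators of Lemma \ref{lq}(3), choosing for $z_{1},z_{2},z_{3}$ matrices whose $3p^{2}$ entries are algebraically independent over the prime field. Define a $\Lambda$-module $F$ by
$$F_{0}=F_{1}=K^{p},\qquad F_{2}=K^{p}/K\delta_{p}.$$
The maps $F_{0}\to F_{1}$ are the given operators, with $x_{0}$ acting as the identity. The maps $F_{1}\to F_{2}$ are the same operators followed by the projection. The relations of $\Lambda$ hold because $ba-1$ has image $K\delta_{p}$. Although $F$ is large, $\RHom_{\Lambda}(G_{1},F)=0$ and $\RHom_{\Lambda}(G_{2},F)\simeq K$.

Form the triangular algebra
$$\Gamma=\begin{pmatrix}\Lambda & F\\ 0 & K\end{pmatrix},$$
and call its new vertex $\ep_{\infty}$. It is smooth and proper by Lemma \ref{ltower}. We have $\Gamma\ep_{i}=\Lambda\ep_{i}$ for $i=0,1,2$. So $\Perf(\Lambda)$ embeds in $\Perf(\Gamma)$, and $G\oplus\Gamma\ep_{\infty}$ generates $\Perf(\Gamma)$. Put
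$$A'=\REnd_{\Gamma}(G\oplus\Gamma\ep_{\infty}).$$
This dg-algebra is smooth and proper by F3. Moreover
$$\RHom_{\Gamma}(G,\Gamma\ep_{\infty})\simeq\RHom_{\Lambda}(G,F)\simeq K,\quad \RHom_{\Gamma}(\Gamma\ep_{\infty},G)=0,\quad \REnd_{\Gamma}(\Gamma\ep_{\infty})\simeq K.$$
So $A'\simeq A_{B}\oplus K^{2}$ as a complex, which gives the stated Betti numbers.

To bound the fields of definition of $A'$, we use the rigidity of exceptional objects, in the following standard form.

\begin{sublem}\label{slexc}
Let $K_{0}\subset K$ be an algebraically closed subfield and $A_{0}$ a proper $K_{0}$-dg-algebra. Every $E\in\Perf(A_{0}\otimes_{K_{0}}K)$ with $\REnd(E)\simeq K$ comes from $\Perf(A_{0})$ by base change.
\end{sublem}

We first finish the proof of the theorem. Suppose that $A'$ is Morita equivalent to $A_{0}\otimes_{K_{0}}K$ for some subfield $K_{0}$. We may assume $K_{0}$ algebraically closed, and $A_{0}$ is then proper. Under the equivalence $\Perf(\Gamma)\simeq\Perf(A_{0}\otimes_{K_{0}}K)$, the four objects $\Gamma\ep_{i}$ descend to $K_{0}$ by the sublemma. So do the spaces of morphisms between them and their compositions. In particular the product
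$$\ep_{1}\Gamma\ep_{0}\otimes\ep_{0}\Gamma\ep_{\infty}\longrightarrow\ep_{1}\Gamma\ep_{\infty},$$
which is the action $V\otimes F_{0}\to F_{1}$, has its structure constants in $K_{0}$ for suitable bases of $V$, $F_{0}$ and $F_{1}$.

In the original bases, these constants include the $3p^{2}$ entries of the $z_{l}$. Those entries therefore lie in the field generated over $K_{0}$ by the $12^{2}+2p^{2}$ entries of three change-of-basis matrices. Hence the transcendence degree of $K_{0}$ is at least $p^{2}-144\geq N$. \\

\textit{Proof of Sublemma \ref{slexc}:} By F2, the object $E$ comes from some $E_{R}\in\Perf(A_{0}\otimes_{K_{0}}R)$, where $R\subset K$ is a finitely generated $K_{0}$-algebra. Since $A_{0}$ is proper, the morphism complexes of this category are perfect over $R$. After localizing $R$ we may assume that $R\to\REnd(E_{R})$ is a quasi-isomorphism.

Choose a $K_{0}$-point $x$ of $\Spec R$, and let $E_{x}$ be the fibre of $E_{R}$ at $x$. The perfect complex $\RHom(E_{x}\otimes_{K_{0}}R,E_{R})$ has fibre $K_{0}$ at $x$, so it is free of rank one near $x$. Thus the identity of $E_{x}$ lifts, near $x$, to a map $E_{x}\otimes_{K_{0}}R\to E_{R}$. Its cone is perfect over $R$ and has zero fibre at $x$, so it vanishes near $x$, and in particular at the generic point. Hence $E\simeq E_{x}\otimes_{K_{0}}K$. \hfill $\Box$ \\

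This completes the proof of Theorem \ref{t3}. \hfill $\Box$ \\

We have not tried to minimize the numbers in Theorem \ref{t3}. Its proof needs roots of unity of unbounded order, and we do not know whether there are only finitely many smooth and proper dg-algebras of a given type over a fixed finite field.

The three theorems give the following answer to the question of whether the ring of definition in \cite{to2} can be chosen in terms of the type alone.

\begin{cor}
Let $\nu$ be a type, and consider the smooth and proper $\mathbb{C}$-dg-algebras of type $\nu$.
\begin{enumerate}
\item If $\nu$ is connective, their cohomological dimensions are bounded. They are all base changes of a single smooth and proper dg-algebra over a finitely generated ring.
\item If $\nu(0)\geq 15$ and $\nu(1)\geq 136$, their cohomological dimensions are unbounded, and so is the least number of generators of a ring of definition.
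\end{enumerate}
\end{cor}

\textit{Proof:} In case (1), Theorem \ref{t2} gives a smooth surjection onto $\cS^{\nu}$ from an affine derived scheme of finite presentation. Its truncation is the spectrum of a finitely generated ring, and every $\mathbb{C}$-point of $\cS^{\nu}$ lifts to it. The dg-algebra over this ring has finite cohomological dimension, which bounds that of its base changes.

In case (2), the image in $\mathbb{C}$ of a ring with $r$ generators generates a field of transcendence degree at most $r$. So the number of generators is unbounded by Theorem \ref{t3}(2). If the cohomological dimensions were bounded by $d$, the argument of case (1), applied to $\cS_{d}^{\nu}$ using Theorem \ref{t1}, would give a common finitely generated ring of definition. This is a contradiction. \hfill $\Box$

\end{document}
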